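# A sum-of-squares proof that the diagonal has no Dirac complement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a Lie algebra with a definite invariant form. Ariel, Rubio and Zambon proved that the diagonal in $\mathfrak g\oplus\bar{\mathfrak g}$ has a Dirac complement if and only if $\mathfrak g$ is abelian. Their proof rests on Jacobson's theorem on fixed-point-free automorphisms and on the structure of compact Lie algebras. We give a half-page proof from the definitions: one contraction of the Dirac condition is a sum of squares. We also give a direct proof of their obstruction theorem, and answer their question on the Cartan–Dirac structure for definite forms.

## 1. The theorem, earlier proofs, and what is new

Let $\mathfrak g$ be a finite-dimensional real Lie algebra with a nondegenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$. Assume the form is invariant, that is,
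$$T(x,y,z)=\langle[x,y],z\rangle$$
is alternating. Write $\mathfrak g\oplus\bar{\mathfrak g}$ for the Lie algebra $\mathfrak g\oplus\mathfrak g$ with the pairing
$$\big((a,b)\mid(c,d)\big)=\langle a,c\rangle-\langle b,d\rangle .$$
A *Dirac complement* of the diagonal $\Delta=\{(x,x):x\in\mathfrak g\}$ is a subalgebra $M$ with $M=M^\perp$ and $\Delta\oplus M=\mathfrak g\oplus\bar{\mathfrak g}$.

**Theorem 1** (Ariel–Rubio–Zambon [ARZ, Theorem 6.9]). *Suppose that $\langle\cdot,\cdot\rangle$ is definite. Then $\Delta$ has a Dirac complement if and only if $\mathfrak g$ is abelian.*

In particular, there is no Dirac complement when $\mathfrak g\neq0$ is compact semisimple with its Killing form [ARZ, Corollary 6.10].

### Earlier proofs

The proof in [ARZ] writes a Dirac complement as the graph of an automorphism with no nonzero fixed vector. It then quotes Jacobson's theorem [J, Theorem 9] that a Lie algebra with such an automorphism is solvable. Finally, it uses that $\mathfrak g$ is compact, hence reductive, and that a solvable reductive Lie algebra is abelian.

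The difficulty lies in the quoted fixed-point theorem, which Jacobson obtains in a study of the automorphism groups of semisimple Lie algebras. Related fixed-point theorems are due to Borel and Mostow [BM], de Siebenthal [dS] and Kreknin [K].

For compact simple $\mathfrak g$, the result also follows from either of two classification theorems:

- the classification of real Lie bialgebra structures, for which see [CGR] and [AJ];
- Skresanov's theorem that the only Rota–Baxter operators of weight one on such an algebra are $0$ and $-\mathrm{id}$ [S, Theorem 2].

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It covers the full statement and quotes no theorem. It uses an orthonormal basis, invariance of the form, and one application of the Jacobi identity. It needs no automorphisms, eigenvalues, complexification, roots, Lie groups or induction, and no reduction to the semisimple case.

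Two ingredients are classical. Equation (1) below is the modified classical Yang–Baxter equation, whose relation to subalgebras of $\mathfrak g\oplus\mathfrak g$ goes back to Semenov-Tian-Shansky [STS]. The vector $v$ is the bracket of the $r$-matrix, familiar from unimodularity conditions (see, for example, [B]). I know of no earlier proof of Theorem 1 by this positivity argument.

Sections 3 and 4 are independent supplements. Section 3 proves the general obstruction theorem [ARZ, Theorem 4.9] directly. Section 4 answers the question of [ARZ, Remark 6.5] for definite forms.

## 2. Proof of Theorem 1

If $\mathfrak g$ is abelian, then $\{(x,-x):x\in\mathfrak g\}$ is a Dirac complement.

Conversely, let $M$ be a Dirac complement. Changing the sign of the form if necessary, assume it is positive definite. The map $(a,b)\mapsto(a-b)/2$ has kernel $\Delta$, so it restricts to an isomorphism $M\to\mathfrak g$. Hence $M$ consists of the elements
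$$m(x)=(Rx+x,\;Rx-x),\qquad x\in\mathfrak g,$$
for some linear map $R:\mathfrak g\to\mathfrak g$. Since
$$0=(m(x)\mid m(y))=2\langle Rx,y\rangle+2\langle x,Ry\rangle,$$
the map $R$ is skew. Since $M$ is an isotropic subalgebra, $([m(x),m(y)]\mid m(z))=0$. Expanding and dividing by $2$ gives
$$T(x,y,z)+T(Rx,Ry,z)+T(x,Ry,Rz)+T(Rx,y,Rz)=0. \tag{1}$$

Choose an orthonormal basis $(e_i)$ and put
$$S=\sum_{i,j}\big\langle[e_i,e_j],[Re_i,Re_j]\big\rangle,\qquad v=\sum_i[e_i,Re_i].$$
Evaluate (1) at $(e_i,e_j,e_k)$, multiply by $T(e_i,e_j,e_k)$, and sum over $i,j,k$. The second term contributes $S$. So do the third and fourth, by cyclic symmetry of $T$. Thus
$$\sum_{i,j}\big\|[e_i,e_j]\big\|^2+3S=0. \tag{2}$$

Pair the Jacobi identity $[[a,b],c]=[a,[b,c]]-[b,[a,c]]$ with $d$. By invariance,
$$\langle[a,b],[c,d]\rangle=\langle[a,c],[b,d]\rangle-\langle[b,c],[a,d]\rangle .$$
Take $(a,b,c,d)=(e_i,Re_i,e_j,Re_j)$ and sum over $i,j$:
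$$\|v\|^2=S-\sum_{i,j}\big\langle[Re_i,e_j],[e_i,Re_j]\big\rangle=2S. \tag{3}$$
The last equality holds because $R$ is skew, so that $\sum_iRe_i\otimes e_i=-\sum_ie_i\otimes Re_i$.

Together, (2) and (3) say that
$$\boxed{\ \sum_{i,j}\big\|[e_i,e_j]\big\|^2+\frac32\,\|v\|^2=0.\ }$$
Hence every $[e_i,e_j]$ vanishes, and $\mathfrak g$ is abelian. ∎

### Remarks

**A sharp quantitative form.** Let $M$ be any lagrangian complement of $\Delta$, not necessarily a subalgebra. The left side $Y_R$ of (1) is half its Nijenhuis tensor. For the Euclidean inner product on 3-tensors, the computation above gives
$$\langle Y_R,T\rangle=\|T\|^2+\tfrac32\|v\|^2 .$$
By Cauchy–Schwarz, $\|Y_R\|\ge\|T\|=\|Y_0\|$. In this norm, no lagrangian complement is closer to being Dirac than the antidiagonal.

**Other fields.** The proof works for a definite form over any ordered field. Use an orthogonal basis, and give each summation index $i$ the positive weight $\langle e_i,e_i\rangle^{-1}$.

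**A check on the constant.** With the same weights, now of either sign, the boxed identity holds for indefinite forms, reading $\|u\|^2$ as $\langle u,u\rangle$. Take $\mathfrak g=\mathfrak n_+\oplus\mathfrak h\oplus\mathfrak n_-$ split semisimple with its Killing form. The standard solution of (1) has $R=1,0,-1$ on the three summands. The first sum is then $-\dim\mathfrak g$, and $v=-4\delta$, where $\delta$ is half the sum of the positive roots. The identity becomes the Freudenthal–de Vries formula $\dim\mathfrak g=24\langle\delta,\delta\rangle$.

## 3. The obstruction theorem

Let $L$ be a Dirac structure in a Courant algebroid $E$ with anchor $\rho$ and pairing $\langle\cdot,\cdot\rangle$. Put $A^k=\Gamma(\wedge^kL)$, and let $B\subset A^3$ be the real span of the Schouten brackets lying in $A^3$. Write $\tau(a,b,c)=\langle[a,b],c\rangle$ for sections of $E$.

A lagrangian complement $M$ of $L$ is identified with $L^*$ by the pairing. Its Nijenhuis tensor $N_M=\tau|_M\in A^3$ vanishes exactly when $M$ is Dirac. The operator $d_M:A^2\to A^3$ is given by Cartan's formula
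$$d_M\omega(m_1,m_2,m_3)=\sum_{\rm cyc}\Big(\rho(m_1)\,\omega(m_2,m_3)-\omega\big(p_M[m_1,m_2],m_3\big)\Big),$$
where $p_M$ is the projection onto $M$ along $L$.

The obstruction class $N^L$ of [ARZ] is the cohomology class of $N_M$ in the quotient of $\Gamma(\wedge^\bullet L)$ by all brackets. In other words, it is the coset
$$N^L=N_M+d_MA^2+B .$$

**Theorem 2** ([ARZ, Proposition 4.7 and Theorem 4.9]). *This coset is independent of $M$. If $L$ has a Dirac complement, it is the zero coset.*

*Proof.* The lagrangian complements of $L$ are exactly the graphs $M_\omega=\{m+\iota_m\omega:m\in M\}$ with $\omega\in A^2$. For sections $m_i$ of $M$, put $l_i=\iota_{m_i}\omega$ and $\omega_{ij}=\omega(m_i,m_j)=\langle l_i,m_j\rangle$. We expand
$$N_{M_\omega}(m_1,m_2,m_3)=\tau(m_1+l_1,\,m_2+l_2,\,m_3+l_3),$$
reordering arguments by the two Courant axioms
$$\tau(a,b,c)+\tau(a,c,b)=\rho(a)\langle b,c\rangle,\qquad \tau(a,b,c)+\tau(b,a,c)=\rho(c)\langle a,b\rangle .$$
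The part of degree zero in $\omega$ is $N_M$. The cubic part vanishes because $L$ is Dirac. The linear and quadratic parts are
$$\sum_{\rm cyc}\big(\tau(m_1,m_2,l_3)+\rho(m_1)\omega_{23}\big),\qquad \sum_{\rm cyc}\big(\tau(l_1,l_2,m_3)-\rho(l_1)\omega_{23}\big).$$
The first is $d_M\omega$. In a local frame $(u_a)$ of $L$ with $[u_a,u_b]=\sum_k c_{ab}^ku_k$, the second has components
$$\sum_{{\rm cyc}(i,j,k)}\Big(\sum_a\omega^{ia}\rho(u_a)\omega^{jk}+\sum_{a,b}\omega^{ia}\omega^{jb}c_{ab}^k\Big).$$
These are the components of the Schouten square $\frac12[\omega,\omega]$. Therefore
$$N_{M_\omega}=N_M+d_M\omega+\tfrac12[\omega,\omega]. \tag{4}$$
Letting $\omega$ vary, we obtain
$$N_M+d_MA^2+B=\{N_{M'}: M'\text{ a lagrangian complement of }L\}+B .$$
The right side does not involve $M$, and it contains $0$ if some $M'$ is Dirac. ∎

Formula (4) is the standard twisting formula [LWX, KW], which [ARZ] also uses. The saving is in the last display, which removes the need to compare $d_M$ with $d_{M'}$ as in [ARZ, Lemma 4.2].

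## 4. The Cartan–Dirac structure

Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$. Its Cartan 3-form $\Omega$ is the bi-invariant form equal at the identity to a fixed nonzero multiple of $T$. The *Cartan–Dirac structure* is the Dirac structure $L\subset(TG\oplus T^*G)_\Omega$ that corresponds to $\Delta\times G$ under the isomorphism
$$(TG\oplus T^*G)_\Omega\cong(\mathfrak g\oplus\bar{\mathfrak g})\times G$$
of [ABM, Section 3]. We need only one of its properties: $\rho(L_g)$ is the tangent space at $g$ to the conjugacy class of $g$, where $\rho$ is the projection to $TG$.

A Dirac complement of $\Delta$ gives one of $L$, but a complement of $L$ need not be constant in this trivialization. Remark 6.5 of [ARZ] asks whether $L$ can have a Dirac complement when $\Delta$ has none. For definite forms it cannot.

**Theorem 3.** *If $\langle\cdot,\cdot\rangle$ is definite, then the Cartan–Dirac structure on $G$ has a Dirac complement if and only if $\mathfrak g$ is abelian.*

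We use three standard facts.

1. A Dirac structure $M$, like any Lie algebroid, has leaves: each point lies on a connected immersed submanifold $O$ with $T_hO=\rho(M_h)$ for all $h\in O$ [F].
2. A bi-invariant Riemannian metric is complete, and its geodesics from the identity are the curves $t\mapsto\exp(t\xi)$ [M1, §21].
3. A connected Lie group with such a metric is isomorphic to $K\times\mathbb R^k$ with $K$ compact [M2, Lemma 7.5].

*Proof.* If $\mathfrak g$ is abelian, then $\Omega=0$ and $L=T^*G$, so $TG$ is a Dirac complement.

Conversely, let $M$ be a Dirac complement. Give $G$ the bi-invariant metric defined by whichever of $\pm\langle\cdot,\cdot\rangle$ is positive. Since $L\oplus M=TG\oplus T^*G$,
$$\rho(L_g)+\rho(M_g)=T_gG\qquad\text{for all }g\in G. \tag{5}$$
The set $C=\{g:\rho(M_g)\ne T_gG\}$ is closed and is a union of leaves of $M$. By (5) it does not contain the identity $1$, because $\rho(L_1)=0$.

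Suppose $C$ is nonempty. By Hopf–Rinow there is a point $g\in C$ nearest to $1$, and a minimizing geodesic $\exp(t\xi)$, $0\le t\le1$, ending at $g$. Here $\xi\neq0$. The leaf of $M$ through $g$ lies in $C$. So, by the first variation of length, the final velocity of this geodesic is orthogonal to $\rho(M_g)$.

This velocity is also orthogonal to $\rho(L_g)$. Indeed, left translation to the identity takes it to $\xi$, and takes $\rho(L_g)$ to $\{\mathrm{Ad}_{g^{-1}}x-x:x\in\mathfrak g\}$. Since $g=\exp\xi$,
$$\langle\xi,\mathrm{Ad}_{g^{-1}}x-x\rangle=\langle\mathrm{Ad}_g\xi-\xi,x\rangle=0 .$$
This contradicts (5). Hence $C$ is empty.

It follows that $M$ is the graph of a 2-form $\omega$ on $G$, and the Dirac condition is $d\omega=-\Omega$. Write $G\cong K\times\mathbb R^k$, and restrict the forms and the metric to $K$. There the Hodge dual $*\Omega$ is bi-invariant, hence closed. By Stokes' theorem,
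$$\int_K\Omega\wedge*\Omega=-\int_Kd(\omega\wedge*\Omega)=0 .$$
So $T$ vanishes on the Lie algebra $\mathfrak k$ of $K$. Taking $z=[x,y]$ in $T(x,y,z)=0$ shows that $\mathfrak k$ is abelian. Therefore $\mathfrak g\cong\mathfrak k\oplus\mathbb R^k$ is abelian. ∎

The question for indefinite forms is not addressed here.
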